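\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{Near-Optimal Quantum Expectation of Sparse and Band Matrices\\
with Adaptive Extended Bell Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Bell measurement (XBM) method of Kondo \emph{et al.} evaluates the
expectation value of a $2^n\times2^n$ matrix of bandwidth $k$ with $O(nk)$
Clifford circuits. For a general sparse matrix it needs up to $2^{n+1}$
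circuits. We reduce both numbers by measuring a set of parities first and
choosing the XBM circuit from the outcomes. For a band matrix, fewer than $10k$
circuits suffice, whatever the number of qubits. Each has one layer of
mid-circuit measurements and, as in the XBM, at most $n-1$ CNOT gates. If the
matrix is also $s$-sparse, $O(\sqrt{sk})$ circuits of $O(n)$ Clifford gates
suffice. In particular, every $s$-sparse matrix is evaluated with
$O(\sqrt{s2^n})$ circuits. For entries of modulus at most one, the variance is
$O(s\sqrt{sk})$. We prove that no single-copy stabilizer protocol improves the
resulting worst-case number of shots by more than a factor
$O(\sqrt{\log(8k/s)})$, which is a constant for a filled band. We also prove
that Clifford circuits without feed-forward cannot attain our circuit counts.
\end{abstract}

%==================================================
\section{Introduction}
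%==================================================
Variational quantum algorithms (VQAs)~\cite{cerezo} repeatedly estimate
$\bra\varphi A\ket\varphi$ for a known matrix $A$ and a prepared $n$-qubit state
$\ket\varphi$. When they are applied to linear systems, to the finite element
method (FEM) or to networks, $A$ is specified entry by entry. It is sparse, and
often banded, but its Pauli expansion is usually exponentially long. This makes
the grouping of commuting Pauli strings~\cite{qwc,gc} expensive.

Kondo \emph{et al.}~\cite{xbm} avoided the Pauli expansion with the
\emph{extended Bell measurement} (XBM). All entries $A_{bc}$ with the same
bit-wise exclusive OR $b\oplus c$ are evaluated by one pair of circuits, each
with at most $n-1$ CNOT gates. For bandwidth $k$, the number of circuits is at
most
\begin{equation}\label{eq:xbm}
2\bigl(2^r+(n-r)k\bigr),\qquad r:=\lceil\log_2k\rceil .
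\end{equation}
They also showed that sparsity alone does not help the XBM: a $1$-sparse matrix
can require $2^{n+1}$ circuits. The method has since been applied to FEM
eigenvalue problems~\cite{sato-gep} and to optimal power flow~\cite{le}. The
partial Pauli decomposition~\cite{lu} and the commuting sets of
Ref.~\cite{arseniev} lead to the same groups. Mutually unbiased bases~\cite{mub}
lower $2^{n+1}$ to $2^n+1$. To our knowledge, the worst-case orders $nk$ and
$2^n$ have not been improved with Clifford circuits.

Fewer circuits are possible with non-Clifford gates. Sato
\emph{et al.}~\cite{sato} evaluate one-dimensional Poisson matrices with $O(1)$
circuits by using a shift operator. That operator is built from multi-controlled
Toffoli gates, and they identify it as the bottleneck of their method. Kirby and
Love~\cite{kirby} treat general sparse matrices through coherent queries to
oracles for the entries. In another direction, the classical shadow with random
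Clifford measurements~\cite{shadow} has a variance bound $O(\tr A^2)$, which is
of order $2^n$ for the matrices considered here.

In this paper we keep the Clifford gate set and add classical feed-forward. We
call the resulting method the \emph{adaptive XBM}. It first measures parities of
qubits that take equal values on the two indices $b$ and $c$. The outcomes tell
which entries are still relevant, and the XBM circuit is chosen accordingly.
Entries with many different values of $b\oplus c$ can then share one circuit.
The results are as follows (see also Table~\ref{tab:summary}).
\begin{enumerate}
\item Band matrices: the factor $n-r$ in Eq.~\eqref{eq:xbm} is replaced by
$\min\{n-r,3\}$, with no increase in the bound on the gate count
(Theorem~\ref{thm:band}).
\item Sparse matrices: every $s$-sparse matrix of bandwidth $k$ is evaluated with
$O(\sqrt{sk})$ circuits (Theorem~\ref{thm:sparse}). For constant $s$ this is a
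quadratic improvement, and the variance bound improves by the same factor.
\item Feed-forward is necessary: without it, Eq.~\eqref{eq:xbm} is optimal up to
the term $2^{r+1}$, and some $1$-sparse matrices need $\Omega(k)$ circuits and
$\Omega(k/\epsilon^2)$ shots for error $\epsilon$ (Theorem~\ref{thm:static}).
\item Near-optimality: no single-copy stabilizer protocol improves our
worst-case number of shots by more than a factor $O(\sqrt{\log(8k/s)})$
(Theorem~\ref{thm:lower}).
\end{enumerate}

\begin{table}[tb]
\centering
\caption{Worst-case costs for matrices with entries of modulus at most one,
where $n':=n-r$. The XBM variances are obtained from Lemma~\ref{lem:var}. The
lower bounds hold for all single-copy stabilizer protocols.}
\label{tab:summary}
\smallskip
\small
\begin{tabular}{llll}
\toprule
& bandwidth $k$ & $s$-sparse, bandwidth $k$ & $s$-sparse\\
\midrule
Circuits, XBM & $2(2^r+n'k)$ & $2(2^r+n'k)$ & $2^{n+1}$\\
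Circuits, this work & $2(2^r+\min\{n',3\}k)$ & $O(\sqrt{sk})$ & $O(\sqrt{s2^n})$\\
\midrule
Variance, XBM & $O((n'+1)k^2)$ & $O((n'+1)sk)$ & $O(s2^n)$\\
Variance, this work & $O(k^2)$ & $O(s\sqrt{sk})$ & $O(s\sqrt{s2^n})$\\
Variance, lower bound & $\Omega(k^2)$ & $\Omega\bigl(s\sqrt{sk/\log(8k/s)}\bigr)$
 & $\Omega\bigl(s\sqrt{s2^n/n}\bigr)$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients come from earlier work. Feed-forward between single-qubit
measurements was proposed for VQAs by Izmaylov, Yen and
Ryabinkin~\cite{izmaylov}. Liu, Helsen and Lami~\cite{lhl} recently separated
non-adaptive stabilizer, adaptive stabilizer and unrestricted measurements
exponentially for specially constructed pairs of states. Our upper bounds, in
contrast, apply to every sparse or band matrix. The splitting of a chain into
even and odd links appears in Ref.~\cite{sato}. The parities that we measure for
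band matrices are digits of the Gray code, which has been used as an encoding
for tridiagonal Hamiltonians~\cite{gray}. The square root in
Theorem~\ref{thm:sparse} is a birthday effect, as in the classical protocol for
the hidden matching problem~\cite{bjk} and in the stabilizer sketches of Gosset
and Smolin~\cite{gosset}.

Section~\ref{sec:method} introduces the adaptive XBM.
Section~\ref{sec:complexity} gives the grouping algorithm and its costs.
Section~\ref{sec:lower} states the lower bounds, and
Section~\ref{sec:conclusions} concludes. Proofs are in the appendices. All
results are analytical, and no experiments are reported.

%==================================================
\section{Method}\label{sec:method}
%==================================================
\subsection{Four-qubit Example of Proposed Method}
Let $A$ be a tridiagonal matrix on four qubits. We write $b=b_3b_2b_1b_0$ and
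call $b\oplus c$ the \emph{mask} of the pair $\{b,c\}$. The pairs $\{1,2\}$,
$\{5,6\}$, $\{9,10\}$ and $\{13,14\}$ have the mask $0011$, whereas $\{7,8\}$
has the mask $1111$. The XBM therefore puts them in two different groups.

Apply ${\rm CNOT}(0,1)$ and ${\rm CNOT}(2,3)$, where the first argument is the
control, and measure qubits $1$ and $3$. This reveals $b_0\oplus b_1$ and
$b_2\oplus b_3$. For each of the five pairs, both members give the same
outcomes, so their coherence is preserved. We continue as follows.
\begin{itemize}
\item If qubit $1$ gives $1$, only the first four pairs are relevant. Their
members now differ in qubit $0$ alone. We measure qubit $0$ in the $X$ basis and
qubit $2$ in the $Z$ basis.
\item If qubit $1$ gives $0$ and qubit $3$ gives $1$, only $\{7,8\}$ is relevant.
Its members differ in qubits $0$ and $2$. We perform a Bell measurement on these
two qubits.
\end{itemize}
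This single circuit measures $(\ket b\pm\ket c)/\sqrt2$ for all five pairs. With
one phase gate added, it measures $(\ket b\pm\ii\ket c)/\sqrt2$.

\subsection{Expectation Estimation}\label{sec:estimation}
Let $A\in\mathbb C^{2^n\times2^n}$, and let $\rho$ be the input state, for
example $\rho=\ket\varphi\bra\varphi$. We identify indices with vectors in
$\F_2^n$.

\paragraph{Expression of $A$}
Let $G_A$ be the graph whose edges are the pairs $e=\{b,c\}$, $b<c$, with
$A_{bc}\ne0$ or $A_{cb}\ne0$. Put
\[
X_e:=\ket b\bra c+\ket c\bra b,\qquad Y_e:=-\ii\ket b\bra c+\ii\ket c\bra b .
\]
Then
\begin{equation}\label{eq:decomp}
A=\sum_bA_{bb}\ket b\bra b+\sum_{e\in G_A}(\alpha_eX_e+\beta_eY_e),\qquad
\alpha_e:=\frac{A_{bc}+A_{cb}}2,\quad\beta_e:=\ii\,\frac{A_{bc}-A_{cb}}2 .
\end{equation}
We say that a pair of circuits, labelled Re and Im, \emph{resolves} the edge $e$
if the following holds. Two outcomes of the Re circuit have as POVM elements the
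projectors onto the $\pm1$ eigenvectors $(\ket b\pm\ket c)/\sqrt2$ of $X_e$.
Likewise, two outcomes of the Im circuit correspond to the $\pm1$ eigenvectors
$(\ket b\pm\ii\ket c)/\sqrt2$ of $Y_e$.

\paragraph{Measurement Operators}
For a non-zero mask $l$ with highest set bit $p$, the XBM operators of
Ref.~\cite{xbm} are
\[
M^{(l)}_{\rm Re}:={\rm H}(p)\prod_{i\ne p,\ l_i=1}{\rm CNOT}(p,i),\qquad
M^{(l)}_{\rm Im}:=M^{(l)}_{\rm Re}\,{\rm S}^\dagger(p).
\]
Followed by a computational-basis measurement, they resolve all edges with mask
$l$. An \emph{adaptive XBM} has two parts. The first consists of CNOT gates and
computational-basis measurements, which may depend on earlier outcomes. We call
its list of outcomes the \emph{record}. The second is an XBM on the unmeasured
qubits, with a mask that depends on the record. On a computational-basis input,
the first part is deterministic.

\begin{lemma}\label{lem:resolve}
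Suppose that $b$ and $c$ produce the same record, and that the strings they leave
on the unmeasured qubits differ by the mask chosen for this record. Then the
adaptive XBM resolves $\{b,c\}$.
\end{lemma}

\paragraph{Simultaneous Measurements}
We use Lemma~\ref{lem:resolve} in two ways.

For a band matrix, the factor $n-r$ in Eq.~\eqref{eq:xbm} counts the possible
lengths of a carry in the high bits. One layer of parity measurements on
neighbouring qubits finds this length, provided that we have guessed whether it
is even or odd.

For a sparse matrix, we measure a linear hash $h(b)\in\F_2^t$. This divides the
indices into $C=2^t$ \emph{cells}, the fibres of $h$. For a random $h$, an edge
lies inside a cell with probability $1/C$. If there are $E$ edges, a cell
contains about $E/C^2$ of them. With $C\approx\sqrt E$, a cell typically contains
a bounded number of edges, and the second part can be aimed at one of them. One
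pair of circuits then resolves about $\sqrt E$ edges, even when all masks are
different.

\paragraph{Operator Selecting Model}
Suppose that the edges of $G_A$ are partitioned into $g$ groups, each resolved by
one pair of circuits. Together with the computational-basis measurement, this
gives $m=2g+1$ circuits. In each shot we select one of them uniformly and output
\begin{equation}\label{eq:estimator}
\hat a:=\begin{cases}
mA_{bb}&\text{computational basis, outcome $b$,}\\
\pm m\alpha_e&\text{Re circuit of the group of $e$, $\pm1$ eigenvector of $X_e$,}\\
\pm m\beta_e&\text{Im circuit of the group of $e$, $\pm1$ eigenvector of $Y_e$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The Im circuits can be omitted if $A$ is symmetric. The computational-basis
circuit can be omitted if the diagonal vanishes.

A matrix element $\bra{\psi_0}A\ket{\psi_1}$ is treated as in Ref.~\cite{xbm}. It
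equals the expectation value of $\tilde A:=2A\otimes\ket0\bra1$ in the state
$(\ket{\psi_0}\ket0+\ket{\psi_1}\ket1)/\sqrt2$.

\subsection{Upper Bound of Variance}
Define
\[
\nu(A)^2:=\max_b\ \frac12\sum_c\bigl(|A_{bc}|^2+|A_{cb}|^2\bigr).
\]
We have $\nu(A)\le\|A\|$. If each row and column has at most $s$ non-zero
entries, then also $\nu(A)^2\le s|A|_{\max}^2$, where
$|A|_{\max}:=\max_{b,c}|A_{bc}|$.

\begin{lemma}\label{lem:var}
The estimator~\eqref{eq:estimator} satisfies $\Ex[\hat a]=\tr(A\rho)$ and
${\rm Var}[\hat a]\le m\,\nu(A)^2$ for every $\rho$.
\end{lemma}

By Chebyshev's inequality, $\lceil3m\nu(A)^2/\epsilon^2\rceil$ shots give error
at most $\epsilon$ with probability at least $2/3$. A smaller number of circuits
thus gives a proportionally smaller bound on the number of shots. The lemma also
applies to the original XBM, for which Ref.~\cite{xbm} derives the bound
$m^2|A|_{\max}^2$.

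If only the variance matters, the edges need not be grouped in advance.

\begin{proposition}\label{prop:random}
Let $G_A$ have $E\ge1$ edges and maximum degree $\Delta$. An adaptive XBM with a
fresh random hash in each shot and one layer of mid-circuit measurements gives an
unbiased estimator with variance at most $(3\sqrt{2E}+4\Delta)\,\nu(A)^2$. For a
Hermitian matrix with at most $s$ non-zero entries per row, this is at most
$(3\sqrt{s2^n}+4s)\,\nu(A)^2$.
\end{proposition}

\subsection{Relationship with the Classical Shadow}
Our circuits for band matrices depend only on $n$ and $k$. Like a classical
shadow~\cite{shadow}, the data can therefore be reused. With the median of means,
$O(k\epsilon^{-2}\log(2J)\max_i\nu(A_i)^2)$ shots estimate $J$ band matrices
$A_1,\dots,A_J$ at once. Bases of two-level superpositions also underlie the
shadow protocol of Ref.~\cite{wang} for individual density matrix elements.

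Ref.~\cite{xbm} compares the XBM with the shadow bound $O(\tr A^2)$ for a filled
band with $k=O(n^c)$, assuming $|A|_{\max}^2=O(\tr A^2/(k2^n))$. The variance
stated there is $O(n^{c+1}2^{-n}\tr A^2)$. Under the same assumption,
Lemma~\ref{lem:var} and Theorem~\ref{thm:band} give $O(n^{c}2^{-n}\tr A^2)$.

%==================================================
\section{Algorithm and Complexity}\label{sec:complexity}
%==================================================
\subsection{Number of Distinct Operators}
\begin{definition}[$s$-sparse matrix]
A matrix is $s$-sparse if no row and no column has more than $s$ non-zero
entries.
\end{definition}
\begin{definition}[band matrix]
A matrix $A$ has bandwidth $k$ if $A_{bc}=0$ whenever $|b-c|>k$.
\end{definition}
Ref.~\cite{xbm} constrains only the columns, which is equivalent for Hermitian
matrices. Throughout, $1\le k<2^n$ and $r=\lceil\log_2k\rceil$. One circuit means
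one fixed program, including its feed-forward rules. Each circuit in the next two
theorems measures the input in a single orthonormal basis, as an XBM circuit
does.

\begin{theorem}[band matrix]\label{thm:band}
There is a family of
\[
m=2\bigl(2^r+\min\{n-r,3\}\,k\bigr)-1<10k
\]
adaptive XBM circuits that estimates $\tr(A\rho)$ without bias, and with variance
at most $m\nu(A)^2$, for every $A$ of bandwidth $k$. Each circuit uses no
ancilla, and at most $n-1$ CNOT gates, one Hadamard gate, one phase gate and one
layer of mid-circuit measurements. For $\bra{\psi_0}A\ket{\psi_1}$, $m+1$ such
circuits on $n+1$ qubits suffice.
\end{theorem}

For example, a tridiagonal matrix needs at most $7$ circuits instead of $2n+1$.
For $k=3$ and $n\ge5$, the number is $25$ instead of $6n-5$.

\begin{theorem}[$s$-sparse matrix]\label{thm:sparse}
Let $A$ be $s$-sparse, with bandwidth $k$ and $d\ge1$ non-zero entries. There are
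\[
m=O\bigl(\min\{\sqrt{sk},\ \sqrt d+s\}\bigr)
\]
adaptive XBM circuits that estimate $\tr(A\rho)$ without bias and with variance
at most $m\nu(A)^2$. Each has at most three layers of mid-circuit measurements.
The circuits can be chosen to use either $O(n)$ CNOT gates and $O(r+1)$ ancillas,
or at most $n-1+(r+1)^2/4$ CNOT gates and no ancilla.

In particular, every $s$-sparse matrix is evaluated with $O(\sqrt{s2^n})$
circuits, and for this bound one layer of mid-circuit measurements suffices.
\end{theorem}

The matrix $\tilde A$ is $s$-sparse, has bandwidth $2k+1$ and satisfies
$\nu(\tilde A)\le2\nu(A)$. Hence the same orders hold for
$\bra{\psi_0}A\ket{\psi_1}$.

As an illustration, consider an unstructured two-dimensional FEM mesh with
bounded degree and bandwidth $O(2^{n/2})$. Eq.~\eqref{eq:xbm} guarantees
$O(n2^{n/2})$ circuits, whereas Theorem~\ref{thm:sparse} guarantees $O(2^{n/4})$.

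\subsection{Time Complexity for Term Grouping}
In Theorem~\ref{thm:band}, the group of an entry is read off from $b\oplus c$.
The grouping takes $O(nd)$ time, as for the XBM.

In Theorem~\ref{thm:sparse}, the band is cut into blocks of at most $2^{r+1}$
indices, and Algorithm~\ref{alg:group} is run on each block. The expected total
time is $(2^n+d)\,{\rm poly}(n)$. This is almost linear in $d$ when $A$ has no
zero row.

\begin{algorithm}[tb]
\caption{Term grouping in the adaptive XBM for one block}\label{alg:group}
\KwIn{a graph $G$ on $\F_2^q$}
\KwOut{a list of groups, each with a linear map $h$ and a table of masks}
\While{$G$ has an edge}{
 $E\leftarrow$ number of edges of $G$, \ $\Delta\leftarrow$ maximum degree of $G$\;
 $\Lambda\leftarrow\max\{\sqrt E,\Delta\}$, \ $t\leftarrow\lceil\log_2\Lambda\rceil$\;
 draw a random linear map $h:\F_2^q\to\F_2^t$ (Appendix~\ref{app:hash})\;
 \For{each cell of $h$ that contains an edge}{
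  choose uniformly one of the distinct masks of the edges in this cell\;
  store this mask in the table\;
  move the edges of this cell with this mask from $G$ to the current group\;
 }
}
\end{algorithm}

\subsection{Gate Counts for Measurement Circuits}
In Theorem~\ref{thm:band}, the gates before the mid-circuit measurement form a
single layer of CNOT gates between neighbouring qubits. The controller only has
to find the first $1$ in the record.

In Theorem~\ref{thm:sparse} with $k=O(n^c)$, the ancilla-free circuits have
$n+O(\log^2n)$ CNOT gates. The controller looks up the hash and the mask in
tables, which have $O(d)$ entries in total. The XBM stores a comparable amount of
data for its post-processing. Our tables, however, must be read while the
remaining qubits are still coherent.

%==================================================
\section{Lower Bounds}\label{sec:lower}
%==================================================
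A \emph{single-copy stabilizer protocol} processes one copy of $\rho$ per shot
with stabilizer ancillas, Clifford gates and Pauli measurements. It keeps no
quantum memory between shots. Its operations may depend on $A$, on random bits
and on all earlier outcomes, and its final estimate is an arbitrary function of
the outcomes. A circuit is \emph{static} if its operations do not depend on
outcomes of the same shot, and a protocol is static if all its circuits are. The
XBM, the grouping of commuting Pauli strings, and classical shadows with Clifford
ensembles are static.

A set of circuits \emph{evaluates} $A$ if $A$ is a linear combination of their
POVM elements. This is equivalent to the existence of a single-shot estimator
that is unbiased on all pure states. A protocol has \emph{error $\epsilon$} if,
for every density matrix $\rho$, its estimate is within $\epsilon$ of
$\tr(A\rho)$ with probability at least $2/3$.

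\begin{theorem}[static circuits]\label{thm:static}
\leavevmode
\begin{enumerate}
\item[(a)] For almost every Hermitian $A$ of bandwidth $k$, at least $2(n-r)k$
static Clifford circuits are needed to evaluate $A$.
\item[(b)] For $k\ge3$, there is a symmetric $1$-sparse matrix of bandwidth $k$,
with entries in $\{0,1\}$, whose evaluation needs $\Omega(k)$ static Clifford
circuits. For this matrix, every static protocol with error $\epsilon\le1/100$
uses $\Omega(k/\epsilon^2)$ shots.
\end{enumerate}
\end{theorem}

For the matrix in (b), the adaptive XBM uses $O(\sqrt k)$ circuits and
$O(\sqrt k/\epsilon^2)$ shots. Its advantage therefore holds over all static
Clifford methods, and not only over the XBM.

\begin{theorem}[adaptive circuits]\label{thm:lower}
Let $1\le s\le2k+1$ and
\[
V:=s\sqrt{\frac{sk}{\log_2(8k/s)}} .
\]
There is a symmetric $s$-sparse matrix of bandwidth $k$, with entries in
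$\{0,\pm1\}$, for which every single-copy stabilizer protocol with error
$\epsilon\le1/100$ uses $\Omega(V/\epsilon^2)$ shots. For this matrix, every
unbiased single-shot stabilizer estimator has variance $\Omega(V)$ on some pure
state.
\end{theorem}

The corresponding upper bound from Theorem~\ref{thm:sparse} is
$O(s\sqrt{sk}/\epsilon^2)$ shots. For $s=2k+1$ the bounds match: the worst-case
number of shots for a band matrix with $|A|_{\max}\le1$ is
$\Theta(k^2/\epsilon^2)$.

There are also consequences for the number of circuits. By Lemma~\ref{lem:var}
and Theorem~\ref{thm:lower}, any partition of the edges into groups resolved by
stabilizer circuits needs $\Omega(V/s)$ groups in the worst case. Moreover, the
Hermitian matrices of bandwidth $k$ form a real space of dimension
$(2k+1)2^n-k(k+1)\ge(k+1)2^n$, and the projectors of one basis span $2^n$
dimensions. A family of bases that evaluates all these matrices thus has at least
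$k+1$ members, whichever gates are allowed. The count in
Theorem~\ref{thm:band} is within a factor of $10$ of this bound.

%==================================================
\section{Conclusions}\label{sec:conclusions}
%==================================================
Choosing the XBM circuit after a parity measurement removes the dependence on $n$
from the number of circuits for band matrices. It also turns sparsity into a
quadratic saving. An $s$-sparse matrix of bandwidth $k$ is evaluated with
$O(\sqrt{sk})$ circuits of $O(n)$ Clifford gates and with variance
$O(\sqrt{sk})\,\nu(A)^2$. Neither circuit count is attainable with static
Clifford circuits, and the number of shots is close to optimal among single-copy
stabilizer protocols.

Some questions remain. A factor $\sqrt{\log(8k/s)}$ separates our bounds when
$s\ll k$. The constant in Theorem~\ref{thm:sparse} has not been optimized, and we
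do not know whether its circuit count can be reached with only $n-1$ CNOT gates.
Finally, we have assumed ideal operations. On hardware, the saving in shots must
be weighed against the latency and the errors of mid-circuit measurements.

\appendix

%==================================================
\section{Derivation of Measurement Operators}
%==================================================
\subsection{Proof of Lemma~\ref{lem:resolve}}
Fix a record $o$, and let $S_o$ be the set of strings that produce it. For
$x\in S_o$, let $f(x)$ be the string left on the unmeasured qubits. The map $f$
is injective, because CNOT gates are reversible and $o$ fixes the values of the
measured qubits. The Kraus operator of the first part for this record is
$\sum_{x\in S_o}\ket{f(x)}\bra x$.

By assumption, the XBM of the second part has outcomes with vectors
$(\ket{f(b)}\pm\ket{f(c)})/\sqrt2$ in the Re circuit. In the Im circuit, it has
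outcomes with vectors $(\ket{f(b)}\pm\ii\ket{f(c)})/\sqrt2$, up to phases and the
order of the two outcomes. The adjoint of the Kraus operator maps these to the
required vectors. \qed

\subsection{Measuring a Linear Hash}\label{app:hash}
Let $t\le q$. We call a random linear map $h:\F_2^q\to\F_2^t$ \emph{admissible}
if the images of any one, two or three linearly independent vectors are
independent and uniform. Algorithm~\ref{alg:group} may use any admissible map. We
give two choices.

\paragraph{Without ancillas}
A uniformly random $t\times q$ matrix is admissible. Bring it to reduced row
echelon form, with rank $\tau$. This does not change its cells. Apply the at most
$\tau(q-\tau)\le q^2/4$ CNOT gates from non-pivot to pivot qubits that the matrix
prescribes, and measure the pivot qubits. The record identifies the cell. Two
different strings of a cell, with mask $l$, differ on the unmeasured qubits by
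the restriction of $l$. This restriction is non-zero because $l\in\ker h$.

\paragraph{With $O(q)$ gates}
We adapt the linear-size hashing of Refs.~\cite{ikos,druk}. It rests on the
following known fact~\cite{spielman,gi,druk}. There is a constant $w$ such that,
for every $q$, one can construct in polynomial time linear maps
$L_1,\dots,L_J:\F_2^q\to\F_2^w$ with these properties: $J=O(q)$; the map
$x\mapsto(L_1x,\dots,L_Jx)$ is computed by $O(q)$ XOR gates; and for $x\ne0$, at
most $J/10$ of the symbols $L_ix$ vanish.

Let $R_1,\dots,R_J$ be independent uniform $w\times w$ matrices, and let $h(x)$
consist of the first $t$ bits of $\sum_iL_i^{\mathsf T}R_iL_ix$. Transposing a
linear circuit preserves its size up to a constant factor and the number of
inputs and outputs. Hence $h$ is computed by $O(q)$ XOR gates.

To check admissibility, take at most three linearly independent vectors $x_a$.
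Take also vectors $y_a\in\F_2^t$, not all zero, and pad them with zeros to length
$q$. The bit $\sum_ay_a^{\mathsf T}h(x_a)$ is a linear function of the entries of
the $R_i$, and the coefficient matrix of $R_i$ is
\[
\sum_a(L_iy_a)(L_ix_a)^{\mathsf T}.
\]
Consider the at most seven non-zero combinations of the $x_a$ together with one
non-zero $y_a$. Since $8/10<1$, some $L_i$ annihilates none of them. For this
$i$, the vectors $L_ix_a$ are linearly independent and some $L_iy_a$ is non-zero,
so the coefficient matrix is non-zero. Thus every non-trivial parity of the bits
of the $h(x_a)$ is unbiased, and these bits are jointly uniform.

To measure $h$, compute it into ancillas, copy the result, uncompute the work
bits and measure the copy. This takes $O(q)$ CNOT gates and ancillas, and it
leaves the string on the data qubits unchanged.

With either choice, Lemma~\ref{lem:resolve} shows that one pair of circuits
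resolves, in every cell, all edges with the mask assigned to that cell. Cells
without an assigned mask are measured in the computational basis. Every assigned
mask lies in $\ker h$, so each circuit measures an orthonormal basis.

\subsection{Masks in a Cell}
\begin{lemma}\label{lem:collision}
Let $G$ be a graph on $\F_2^q$ with $E$ edges and maximum degree $\Delta$. Let
$h$ be admissible, and put $C=2^t$. Say that an edge $e=\{b,c\}$ \emph{survives}
if $h(b)=h(c)$. In that case, let $D_e$ be the number of distinct masks among the
edges inside its cell. Then
\[
\Pr[e\text{ survives}]=\frac1C,\qquad
\Ex[D_e\mid e\text{ survives}]\le1+\frac{2(\Delta-1)}C+\frac E{C^2}.
\]
\end{lemma}
\begin{proof}
The edge survives if and only if $h(l)=0$, where $l=b\oplus c\neq0$. This has
probability $1/C$. Condition on this event, and let $e'=\{b',c'\}$ be an edge
whose mask is not $l$. It lies in the cell of $e$ if and only if $h(x)=h(y)=0$,
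where $x=b\oplus b'$ and $y=b\oplus c'$.

If $e'$ shares an endpoint with $e$, exactly one of $x$ and $y$ lies in
$\{0,l\}$. The conditional probability is then $1/C$, and there are at most
$2(\Delta-1)$ such edges. Otherwise none of $x$, $y$ and $x\oplus y$ lies in
$\{0,l\}$. Then $l,x,y$ are linearly independent, and the conditional probability
is $1/C^2$. Summing over $e'$ bounds the expectation of $D_e-1$.
\end{proof}

%==================================================
\section{Derivation of Variance}
%==================================================
\subsection{Proof of Lemma~\ref{lem:var}}
Each circuit is selected with probability $1/m$, so Eq.~\eqref{eq:decomp} gives
$\Ex[\hat a]=\tr(A\rho)$. In either circuit of its group, the two outcomes that
belong to $e=\{b,c\}$ have total probability $\rho_{bb}+\rho_{cc}$. Moreover,
$|\alpha_e|^2+|\beta_e|^2=(|A_{bc}|^2+|A_{cb}|^2)/2$. Therefore
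\begin{align}
\frac{\Ex|\hat a|^2}m
&=\sum_b|A_{bb}|^2\rho_{bb}
 +\sum_{e=\{b,c\}}\bigl(|\alpha_e|^2+|\beta_e|^2\bigr)(\rho_{bb}+\rho_{cc})
 \label{eq:second}\\
&=\sum_b\rho_{bb}\cdot\frac12\sum_c\bigl(|A_{bc}|^2+|A_{cb}|^2\bigr)
 \le\nu(A)^2.\nonumber
\end{align}
The variance is at most the second moment. \qed

\subsection{Proof of Proposition~\ref{prop:random}}
Let $C$ be a power of two within a factor $\sqrt2$ of $\sqrt E$, and put
\[
\Gamma:=2\bigl(C+2(\Delta-1)+E/C\bigr).
\]
Since $C+E/C\le3\sqrt{E/2}$, we have $\Gamma+1\le3\sqrt{2E}+4\Delta$.

With probability $1/(\Gamma+1)$, measure in the computational basis and output
$(\Gamma+1)A_{bb}$. Otherwise, draw an admissible $h$ on all $n$ qubits and
measure it. If the observed cell contains edges, choose uniformly one of their
$D$ distinct masks and one of the labels Re and Im, and perform that XBM. If the
outcome belongs to an edge $e$, output $\pm2CD(1+1/\Gamma)\alpha_e$ for Re and
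$\pm2CD(1+1/\Gamma)\beta_e$ for Im. In all other cases output $0$.

Given that $e$ survives, each of its two measurements is selected with
probability $1/(2D_e(1+1/\Gamma))$. The edge survives with probability $1/C$, so
the estimator is unbiased. In the second moment, the term of $e$ in
Eq.~\eqref{eq:second} appears with the factor
\[
2C(1+1/\Gamma)\,\Ex[D_e\mid e\text{ survives}]\le\Gamma+1,
\]
by Lemma~\ref{lem:collision}. The diagonal terms have the factor $\Gamma+1$.
Hence $\Ex|\hat a|^2\le(\Gamma+1)\nu(A)^2$. In the Hermitian case,
$\Delta\le s$ and $2E\le s2^n$. \qed

%==================================================
\section{Proofs}
%==================================================
\subsection{Proof of Theorem~\ref{thm:band}}\label{app:band}
Put $K=2^r\ge k$ and $n'=n-r$. Write an index as $b=(u,v)$, where $u$ consists of
the $n'$ high bits $u_0,\dots,u_{n'-1}$, with $u_0$ least significant, and $v$
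consists of the $r$ low bits. Consider all pairs $b<c$ with $c-b\le k$. Their
high parts are equal or consecutive.

\paragraph{Equal high parts}
The mask is $(0,\lambda)$ with $\lambda\ne0$. These pairs form $K-1$ ordinary XBM
groups.

\paragraph{Consecutive high parts}
Let $b=(u,v)$ and $c=(u+1,v')$, and put $\bar v:=K-1-v=v\oplus(K-1)$. The
condition $c-b\le k$ reads $\bar v+v'\le k-1$. Since $\bar v\oplus v'\le\bar v+v'$,
the low mask $\lambda=v\oplus v'$ belongs to the set
\[
\mathcal W:=\{(K-1)\oplus z:\ 0\le z<k\},\qquad|\mathcal W|=k .
\]
The \emph{level} of $u$ is the number $j$ of its trailing ones, so that
$0\le j<n'$. In binary, $u=y\,0\,1^j$ and $u+1=y\,1\,0^j$. The pairs of level $0$
have the masks $(1,\lambda)$ and form $k$ ordinary XBM groups.

For the levels $j\ge1$, fix $\pi\in\{0,1\}$ and $\lambda\in\mathcal W$, and use
the following circuit.
\begin{enumerate}
\item For each $i\equiv\pi\pmod2$ with $1\le i<n'$, apply a CNOT gate from
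$u_{i-1}$ to $u_i$ and measure $u_i$. These gates act on disjoint pairs of
qubits.
\item Let $i^*$ be the smallest $i$ with outcome $1$. Perform the XBM whose mask
is $\lambda$ on the low qubits, $1$ on the unmeasured high qubits with index less
than $i^*$, and $0$ elsewhere. If there is no such $i^*$, measure in the
computational basis.
\end{enumerate}
Consider a pair with low mask $\lambda$ and level $j\ge1$, where
$j\equiv\pi\pmod2$. The strings $u$ and $u+1$ differ exactly in the bits
$0,\dots,j$. The parity $u_{i-1}\oplus u_i$ can therefore distinguish them only
for $i=j+1$, and this parity is not measured. Hence both strings give the same
record.

The measured parity is $0$ for $i<j$ and $1$ for $i=j$, so $i^*=j$. Step 1 leaves
the values of the unmeasured qubits unchanged, and qubit $j$ is measured. The two
strings therefore differ on the unmeasured qubits by the mask of step 2. This
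mask is non-zero because it contains qubit $j-1$. By Lemma~\ref{lem:resolve}, the
pair is resolved.

\paragraph{Counting}
Level $0$ occurs if $n'\ge1$, odd levels occur if $n'\ge2$, and positive even
levels occur if $n'\ge3$. Each of these three classes needs $k$ groups. Thus
$g=K-1+\min\{n',3\}k$, and $m=2g+1<10k$ because $K<2k$.

If step 1 measures $p$ qubits, it uses $p$ CNOT gates, and step 2 uses at most
$n-p-1$. The total is at most $n-1$. The variance bound is Lemma~\ref{lem:var}.

For $\tilde A$, every edge has the form $\{(b,0),(c,1)\}$ with $|b-c|\le k$.
Regard the extra qubit as a further low qubit whose mask bit is always $1$. The
construction is unchanged, except that $\lambda=0$ also gives a group for equal
high parts. The diagonal vanishes, so $2(g+1)=m+1$ circuits suffice. \qed

\subsection{Analysis of Algorithm~\ref{alg:group}}
\begin{lemma}\label{lem:group}
Let the input graph have $E_0\ge1$ edges and maximum degree $\Delta_0$. The
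expected number of iterations of Algorithm~\ref{alg:group} is at most
$75(\sqrt{E_0}+\Delta_0)$. Its expected running time is
$(2^q+E_0)\,{\rm poly}(q)$.
\end{lemma}
\begin{proof}
Consider one iteration, with current parameters $E$, $\Delta$ and $\Lambda$. We
have $\Lambda<2^q$, so $t\le q$, and $\Lambda\le C=2^t<2\Lambda$. By
Lemma~\ref{lem:collision} and Jensen's inequality, each remaining edge $e$ is
removed with probability
\begin{equation}\label{eq:remove}
\frac1C\,\Ex\bigl[D_e^{-1}\bigm|e\text{ survives}\bigr]
\ge\frac1{C+2\Delta+E/C}\ge\frac1{5\Lambda}.
\end{equation}
The removed edges form a matching, because different cells are disjoint and
different edges with the same mask are disjoint.

Define
\[
Z:=\sum_{b:\ \deg b>0}16^{\deg b},\qquad\Phi:=\sqrt E+\ln(1+Z).
\]
Neither term of $\Phi$ ever increases. We show that $\Phi$ decreases by at least
$1/25$ in expectation. Primes denote values after the iteration.

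Suppose first that $\Delta\le\sqrt E$. By Eq.~\eqref{eq:remove},
$\Ex[E-E']\ge\sqrt E/5$. Since $\sqrt E-\sqrt{E'}\ge(E-E')/(2\sqrt E)$, the first
term of $\Phi$ decreases by at least $1/10$ in expectation.

Suppose next that $\Delta>\sqrt E$. Call a vertex heavy if its degree exceeds
$\Delta/2$. There are at most $2E<2\Delta^2\le4^\Delta$ non-isolated vertices.
Those that are not heavy contribute at most $4^\Delta16^{\Delta/2}=16^\Delta$ to
$Z$. A vertex of degree $\Delta$ alone contributes this much, so the heavy
vertices contribute at least $Z/2$.

The removals of different edges at one vertex are disjoint events. By
Eq.~\eqref{eq:remove}, a heavy vertex thus loses an edge with probability at
least $1/10$. It then loses at least $15/16$ of its contribution. Hence
$\Ex[Z']\le(1-3/64)Z$. By concavity of the logarithm and $Z\ge16$,
\[
\Ex\ln(1+Z')\le\ln(1+Z)-\frac3{64}\cdot\frac Z{1+Z}\le\ln(1+Z)-\frac1{25}.
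\]

Since $\Phi\ge0$, summing the expected decreases shows that the expected number
of iterations is at most $25$ times the initial value of $\Phi$. That value is at
most
\[
\sqrt{E_0}+\ln(1+2E_0)+\Delta_0\ln16\le3(\sqrt{E_0}+\Delta_0).
\]

For the running time, store the edges by mask and the vertices by degree. An
iteration enumerates $\ker h$ and visits the edges whose masks lie in it. The
expected sizes of these sets are at most $1+2^q/C$ and $E/C$. The expected cost
of the iteration is therefore $(2^q+E_0)\,{\rm poly}(q)/\Lambda$.

By Eq.~\eqref{eq:remove}, $\ln(1+E)$ decreases in expectation by at least
$E/(5\Lambda(1+E))\ge1/(10\Lambda)$. The expected sum of $1/\Lambda$ over all
iterations is thus at most $10\ln(1+E_0)=O(q)$, which gives the claim.
\end{proof}

We restart the algorithm whenever it exceeds $150(\sqrt{E_0}+\Delta_0)$
iterations. By Markov's inequality, the expected number of attempts is at most
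two. The number of groups is then always $O(\sqrt{E_0}+\Delta_0)$.

\subsection{Proof of Theorem~\ref{thm:sparse}}
We use the notation of Appendix~\ref{app:band}. The maximum degree of $G_A$
satisfies $\Delta\le\min\{2s,2k\}\le2\sqrt{sk}$.

\paragraph{Blocks}
If $n'\le1$, treat all indices as one block on $q=n\le r+1$ qubits. Otherwise,
use the blocks
\[
\mathcal B_u:=\{u,u+1\}\times\F_2^r,\qquad0\le u<2^{n'}-1,
\]
with $q=r+1$. Assign an edge with high parts $u$ and $u+1$ to $\mathcal B_u$.
Assign an edge with equal high parts to the block with even $u$ that contains it.
Divide the blocks into three classes according to whether the level of $u$ is
zero, odd, or positive and even.

\paragraph{Identifying the block}
For level $0$, measure $u_1,\dots,u_{n'-1}$. This identifies the block and leaves
$q$ qubits.

For each of the other two classes, perform step 1 of Appendix~\ref{app:band},
which gives $i^*$. If there is no such $i^*$, measure all remaining qubits.
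Otherwise, apply a CNOT gate from $u_{i^*-1}$ to every unmeasured high qubit with
a smaller index. Then measure all unmeasured high qubits except $u_{i^*-1}$.

Let $\mathcal B_u$ be a block of this class, with level $j$. All its strings give
the same outcomes in step 1, with $i^*=j$. After step 1, the strings $u$ and
$u+1$ differ exactly on the unmeasured high qubits with index less than $j$. The
new CNOT gates cancel this difference everywhere except on qubit $j-1$. All $2^q$
strings of $\mathcal B_u$ therefore give the same full record. Only $q$ qubits
remain, so by reversibility no other string gives this record. The record thus
identifies the block, and the remaining qubits label its strings bijectively by
$\F_2^q$.

\paragraph{Grouping}
With these labels, run Algorithm~\ref{alg:group} on the edges assigned to each
block. A block has at most $\min\{d,\Delta K\}\le\min\{d,4sk\}$ edges. By
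Lemma~\ref{lem:group}, it has
\[
O\bigl(\min\{\sqrt{sk},\ \sqrt d+s\}\bigr)
\]
groups.

The $i$th pair of circuits of a class first identifies the block. It then
measures the hash of the $i$th group of that block, and finally performs the XBM
given by the table. If the block has no $i$th group, it measures in the
computational basis. By Lemma~\ref{lem:resolve}, this pair resolves the $i$th
group of every block of the class simultaneously. There are three classes, so $m$
has the stated order. The variance bound is Lemma~\ref{lem:var}.

\paragraph{Resources}
Identifying the block takes at most two layers of measurements and at most $n-q$
CNOT gates, because each measured qubit is the target of at most one gate. The
hash takes one more layer. It uses at most $q^2/4$ CNOT gates without ancillas,
or $O(q)$ CNOT gates with $O(q)$ ancillas. The final XBM uses at most $q-1$ CNOT
gates. For $k=2^n-1$ there is a single block, so only the layer of the hash is
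needed.

Summing the running time of Lemma~\ref{lem:group} over the $O(2^n/K)$ blocks
gives $(2^n+d)\,{\rm poly}(n)$. Each table entry accounts for at least one edge.
After empty groups are discarded, the tables thus have $O(d)$ entries. \qed

\subsection{Tools for the Lower Bounds}
\paragraph{Pauli trees}
For each non-identity Pauli string $P$, fix a Clifford unitary $W_P$ that maps
$P$ to $Z$ on the last qubit. A \emph{Pauli tree} of depth $t$ on $q$ qubits is a
complete binary tree whose nodes at depth $i<t$ carry non-identity Pauli strings
on $q-i$ qubits. At a node with label $P$, we apply $W_P$, measure the last
qubit, set it aside, and move to the child given by the outcome.

The tree performs a projective measurement with $2^t$ projectors of rank
$2^{q-t}$. The number $N_t$ of trees of depth $t$ satisfies
\begin{equation}\label{eq:trees}
\ln N_t\le\ln4\sum_{i<t}(q-i)2^i\le2^{t+1}(q-t+2).
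\end{equation}

The following reduction is known~\cite{bss,hhg,lhl}. We include a proof for
completeness.

\begin{lemma}\label{lem:tree}
One shot of a stabilizer protocol on a $q$-qubit input can be simulated by
drawing a Pauli tree of depth $q$ independently of the input, measuring it, and
post-processing the result. The POVM elements of a static circuit are linear
combinations of the Pauli strings in one maximal commuting set.
\end{lemma}
\begin{proof}
We may assume that all ancillas start in $\ket0$. We keep the state in the form
$W(\xi\otimes\ket0\bra0)W^\dagger$, where $\xi$ is the state of the qubits that
the tree has not yet measured and $W$ is a known Clifford unitary. A gate only
updates $W$. In the frame of $W$, a measurement has the form $R=\pm P\otimes P'$.

Suppose that $P'$ has a factor $X$ or $Y$ on some ancilla $a$. Then $R$
anticommutes with $Z_a$, and the outcome $\omega=\pm1$ is a fair coin. The
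projector $(I+\omega R)/2$ acts on the state as $(Z_a+\omega R)/2$, which is
proportional to a Clifford unitary. We absorb this unitary into $W$.

Otherwise the measurement is that of $\pm P$ on $\xi$. It is trivial if $P=I$. If
$P\ne I$, it is one step of a tree, after which the measured qubit joins the
ancillas. Fixing all coins in advance gives a tree, which we extend to depth $q$
by ignoring the additional outcomes.

For a static circuit, defer all measurements to the end. The outcome projectors
are then combinations of commuting strings $P\otimes P'$. Only those with
$P'\in\{I,Z\}^{\otimes}$ contribute to the POVM on the input, and their parts $P$
commute with each other.
\end{proof}

\paragraph{A two-point bound}
Let $B=2^q$, and let $A\ne0$ be a Hermitian $B\times B$ matrix with zero
diagonal. For a family of orthonormal bases, define
\begin{equation}\label{eq:kappa}
\kappa:=\frac B{(\tr A^2)^2}\ \max_{\{\phi\}}\ \sum_\phi\bra\phi A\ket\phi^2,
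\end{equation}
where the maximum is over the bases in the family.

\begin{lemma}\label{lem:twopoint}
Suppose that each shot is a post-processing of a basis from the family, chosen
using random bits and the outcomes of earlier shots. If
$3\epsilon B\|A\|\le\tr A^2$, then a protocol with error $\epsilon$ uses at least
$2/(81\kappa\epsilon^2)$ shots. Every unbiased single-shot estimator has variance
at least $1/\kappa$ on some computational-basis state.
\end{lemma}
\begin{proof}
Put $\rho_0=I/B$ and $\rho_1=(I+\delta A)/B$, where
$\delta=3\epsilon B/\tr A^2$. The hypothesis ensures $\rho_1\ge0$. The
expectation values of $A$ in these states are $0$ and $3\epsilon$. For any basis
in the family, the outcome distributions $p_0$ and $p_1$ satisfy
\[
D_{\rm KL}(p_1\|p_0)\le\chi^2(p_1\|p_0)
=\frac{\delta^2}B\sum_\phi\bra\phi A\ket\phi^2\le9\epsilon^2\kappa .
\]
By the chain rule, the divergence between the transcripts of $S$ shots is at most
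$9S\epsilon^2\kappa$. A protocol with error $\epsilon$ distinguishes the two
states with probability at least $2/3$, so the total variation distance is at
least $1/3$. Pinsker's inequality gives $9S\epsilon^2\kappa\ge2/9$.

For an unbiased estimator, take any $\epsilon>0$ that satisfies the hypothesis.
The Cauchy--Schwarz inequality gives
$(3\epsilon)^2\le9\epsilon^2\kappa\,\Ex_{\rho_0}|\hat a|^2$. The state $\rho_0$
is a mixture of computational-basis states, and $\hat a$ has mean zero on each of
them. One of them therefore has variance at least $1/\kappa$.
\end{proof}

In the proofs of Theorems~\ref{thm:static}(b) and~\ref{thm:lower}, we take
$q=\lfloor\log_2(k+1)\rfloor$, so that $(k+1)/2<B\le k+1$. A $B\times B$ matrix
placed in the top-left corner of a $2^n\times2^n$ zero matrix has bandwidth $k$.
We restrict the input states to this corner. The other $n-q$ qubits then act as
ancillas.

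\subsection{Proof of Theorem~\ref{thm:static}}
Define the mask of a Pauli string as the bit string that marks its factors $X$
and $Y$. By Lemma~\ref{lem:tree}, if static circuits evaluate $A$, their maximal
commuting sets must together contain every $P$ with $\tr(AP)\ne0$.

\paragraph{(a)}
Consider the $n'k$ masks $(2^{j+1}-1,\lambda)$ with $0\le j<n'$ and
$\lambda=(K-1)\oplus z\in\mathcal W$. Each of them occurs in the band, namely for
$b=(2^j-1,K-1)$ and $c=(2^j,z)$. For each of the $2^nn'k$ Pauli strings $P$ with
one of these masks, $\tr(AP)$ is therefore a non-zero linear function of the
Hermitian band matrix $A$. For almost every $A$, none of these functions
vanishes.

All these masks have the value $1$ in the position of $u_0$. A maximal commuting
set is a group of order $2^n$ modulo phases, and this mask bit is a homomorphism
from it to $\F_2$. The set thus contains at most $2^{n-1}$ of the strings. At
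least $2n'k$ circuits are needed.

\paragraph{(b)}
Here $B\ge4$. Identify $\F_2^q$ with the field of $B$ elements, and let
\[
A:=\sum_{x\ne0,1}\ket{x^{-1}}\bra x .
\]
This matrix is symmetric and $1$-sparse. It has zero diagonal, $\|A\|=1$ and
$\tr A^2=B-2\ge B/2$.

We use the well-known flatness of field inversion~\cite{nyberg}. The equation
$x+x^{-1}=l$ is quadratic in $x$ and has at most two solutions. Hence
$|\tr(AP)|\le2$ for every Pauli string $P$. Since
$\sum_P(\tr AP)^2=B(B-2)$, at least $B(B-2)/4$ strings have $\tr(AP)\ne0$. One
circuit covers at most $B$ of them, so at least $(B-2)/4=\Omega(k)$ circuits are
needed.

For the joint eigenbasis of a maximal commuting set $\mathcal L$,
\[
\sum_\phi\bra\phi A\ket\phi^2=\frac1B\sum_{P\in\mathcal L}(\tr AP)^2\le4 .
\]
Thus $\kappa\le16/B$, and Lemma~\ref{lem:twopoint} gives $\Omega(k/\epsilon^2)$
shots. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
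Put $s_0:=\min\{s,B\}$ and $L:=\log_2(2B/s_0)$. Then $s_0\ge s/4$ and
$1\le L\le\log_2(8k/s)$. We construct a matrix for which all Pauli trees give a
small value in Eq.~\eqref{eq:kappa}. There are too many trees of full depth for a
union bound, so we truncate them at the depth
\[
t:=\bigl\lfloor\log_2\sqrt{s_0B/L}\bigr\rfloor .
\]
Since $1\le L\le q+1\le B$, we have $0\le t\le q$.

\paragraph{A random matrix}
Let $G$ contain each pair of the $B$ indices independently with probability
$p=s_0/(4B)$. Obtain $G'$ by deleting every edge that has an endpoint of degree
greater than $s_0$ in $G$. Given $e\in G$, Markov's inequality shows that each
endpoint has $s_0$ or more other edges with probability at most $1/4$. Hence the
number $|G'|$ of remaining edges satisfies
\[
\Ex|G'|\ge\frac p2\binom B2\ge\mu:=\frac{s_0B}{32}.
\]
With independent uniform signs $\eta_e$, let $A:=\sum_{e\in G'}\eta_eX_e$. This
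matrix is $s_0$-sparse and has zero diagonal. It satisfies $\|A\|\le s_0$ and
$\tr A^2=2|G'|$.

\paragraph{One tree}
Let $T$ be a tree of depth $t$ with projectors $\Pi$, and put
$\mathcal P_T(H):=\sum_\Pi\Pi H\Pi$. This is an orthogonal projection of rank
$B^2/2^t$ on the real Hilbert--Schmidt space of Hermitian matrices. Define
$Q_T:=\frac12\|\mathcal P_T(A)\|_F^2$. Every basis $\{\phi\}$ that refines $T$
satisfies
\begin{equation}\label{eq:refine}
\sum_\phi\bra\phi A\ket\phi^2
=\sum_\phi\bra\phi\mathcal P_T(A)\ket\phi^2\le2Q_T .
\end{equation}

The matrices $X_e/\sqrt2$ are orthonormal. The numbers
$w_e:=\frac12\|\mathcal P_T(X_e)\|_F^2$ therefore lie in $[0,1]$, and their sum
over all pairs is at most $B^2/2^t$. For fixed $G$, we can write
$Q_T=\eta^{\mathsf T}\Sigma\eta$, where $0\le\Sigma\le I$ and
$\tr\Sigma=\sum_{e\in G'}w_e\le\sum_{e\in G}w_e$.

Let $\gamma$ be a standard Gaussian vector. Using $\cosh x\le e^{x^2/2}$, and
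$(1-x/2)^{-1/2}\le e^{x/2}$ for $0\le x\le1$, we obtain
\[
\Ex_\eta\,e^{Q_T/4}
=\Ex_\gamma\Ex_\eta\,e^{\gamma^{\mathsf T}\Sigma^{1/2}\eta/\sqrt2}
\le\Ex_\gamma\,e^{\gamma^{\mathsf T}\Sigma\gamma/4}
=\det(I-\Sigma/2)^{-1/2}\le e^{\tr\Sigma/2}.
\]
Averaging over $G$, and using $e^{w/2}-1\le w$ for $0\le w\le1$, gives
\begin{equation}\label{eq:mgf}
\Ex\,e^{Q_T/4}\le\prod_e\bigl(1+p(e^{w_e/2}-1)\bigr)\le\exp\bigl(pB^2/2^t\bigr).
\end{equation}

\paragraph{All trees}
Let $Q:=\max_TQ_T$, where $T$ ranges over the trees of depth $t$. By Jensen's
inequality and Eqs.~\eqref{eq:trees} and~\eqref{eq:mgf},
\[
\Ex\,Q\le4\ln\sum_T\Ex\,e^{Q_T/4}\le\frac{s_0B}{2^t}+2^{t+3}(q-t+2).
\]
The choice of $t$ gives $\frac12\sqrt{s_0B/L}<2^t\le\sqrt{s_0B/L}$. It also gives
\[
q-t+2<3+\tfrac12(L-1)+\tfrac12\log_2L\le\tfrac72L .
\]
Therefore $\Ex\,Q\le U:=30\sqrt{s_0BL}$.

It follows that $\Ex\bigl[|G'|/\mu-Q/(2U)\bigr]\ge1/2$. Fix a realization for
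which the expression in brackets is at least $1/2$. It satisfies $|G'|\ge\mu/2$
and $Q\le2U|G'|/\mu$.

Every tree of depth $q$ refines a tree of depth $t$. By Eq.~\eqref{eq:refine},
the family of all trees of depth $q$ has
\[
\kappa\le\frac{2BQ}{4|G'|^2}\le\frac{2BU}{\mu^2}
=O\Bigl(\frac{\sqrt L}{s_0\sqrt{s_0B}}\Bigr)=O(1/V).
\]
Finally, $\tr A^2\ge\mu\ge B\|A\|/32$, so the hypothesis of
Lemma~\ref{lem:twopoint} holds for $\epsilon\le1/100$. Lemmas~\ref{lem:tree}
and~\ref{lem:twopoint} give both statements of the theorem. \qed

\end{document}
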